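\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\y}{\mathfrak{y}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Compact hypercomplex manifolds of cohomogeneity one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact hypercomplex manifold of cohomogeneity one is
either homogeneous or has a singular orbit which is a hypercomplex
submanifold. Its principal orbit, multiplied by a circle, is always a
homogeneous hypercomplex manifold.
\end{abstract}

\maketitle

{\it Compact homogeneous hypercomplex manifolds were constructed in
\cite{SSTV} and \cite{J}, and their classification is studied in
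\cite{BGP} and \cite{DT}. In cohomogeneity one, the closest results that
we know of concern hyperk\"ahler and quaternionic K\"ahler metrics
\cite{DS1}, \cite{DS2}, and a single K\"ahler structure \cite{HS};
dimension four is covered by \cite{B}. We make no assumption on metrics,
on the dimension or on the compact group. We characterize the principal
orbits, and the actions which acquire an open orbit when a commuting
one-parameter group is added. This falls short of a full classification:
the manifolds with singular orbits are not listed.}

\bigskip

A {\it hypercomplex structure} on a manifold $M$ of dimension $4n$ is a
triple $I,J,K$ of integrable complex structures with $IJ=-JI=K$. It
determines a sphere $S^2$ of complex structures $L=aI+bJ+cK$, where
$a^2+b^2+c^2=1$. A real vector field $\xi$ is {\it $L$-holomorphic} if
$\mathcal{L}_\xi L=0$, in which case so is $L\xi$. It is
{\it triholomorphic} if it is $L$-holomorphic for all $L$. There is a
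unique torsion-free connection $\nabla$ for which $I,J,K$ are parallel
\cite{O}, and $\xi$ is triholomorphic exactly when the endomorphism
$\nabla\xi$ commutes with $I,J,K$. A submanifold is {\it hypercomplex} if
its tangent spaces are stable under $I,J,K$.

\smallskip

We say that a compact connected hypercomplex manifold has
{\it cohomogeneity one} under a compact connected Lie group $G$ if $G$
preserves each of $I,J,K$ and its principal orbits $G/H$ are
hypersurfaces. By \cite{M}, either $M/G$ is a circle and all orbits are
principal, or $M/G$ is a segment whose endpoints are the two
non-principal orbits.

\begin{thm}\label{main}
Let $M$ be a compact hypercomplex manifold of cohomogeneity one under
$G$, with principal orbit $G/H$. Exactly one of the following holds.
\begin{enumerate}
\item[(1)] All orbits are principal and $M$ is homogeneous: there is a
torus $T$ of automorphisms of $(M,I,J,K)$, commuting with $G$, such that
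$G\times T$ is transitive.
\item[(2)] There are two non-principal orbits, and both are hypercomplex.
Their complement is a single orbit of an action of $G\times\R$ on
$(M,I,J,K)$ which extends that of $G$.
\item[(3)] There are two non-principal orbits, and exactly one is
hypercomplex. No $G$-invariant triholomorphic vector field on $M$ is
transverse to the principal orbits.
\end{enumerate}
In all cases, $G/H\times S^1$ carries a $(G\times S^1)$-invariant
hypercomplex structure.
\end{thm}

The last property characterizes the possible principal orbits, since
$G/H\times S^1$ has cohomogeneity one under $G$. All three cases occur.
For (1), let $Sp(n)$ act on the Hopf manifold
$(\mathbb{H}^n\setminus\{0\})/2^{\mathbb{Z}}$. For (2), divide
$(\mathbb{H}^p\oplus\mathbb{H}^q)\setminus\{0\}$ by
$(u,v)\mapsto(\lambda u,\mu v)$, with $\lambda,\mu>1$, and take
$G=Sp(p)\times Sp(q)\times\R/\mathbb{Z}$, the last factor acting by
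$(\lambda^tu,\mu^tv)$. For (3), let $S^1\times SO(6)$ act on the
homogeneous hypercomplex manifold $S^1\times SO(7)/(SO(3)\times Sp(1))$.
The orbits correspond to those of $SO(3)\times Sp(1)$ on
$S^6\subset\R^3\oplus\mathbb{H}$. One of them has codimension $3$, and so
is not hypercomplex.

\smallskip

The proof of Theorem \ref{main} rests on some general facts about
complexified actions, twistor spaces and normal bundles, which we
collect first.

The action of $G$ on a compact complex manifold $(X,L)$ extends to a
holomorphic action of the reductive group $G^{\C}$. If $\hat{\sf a}$
denotes the vector field induced by ${\sf a}\in\g$, the isotropy algebra
at $x$ is
\begin{equation}\label{q}
\q_{x,L}=\{{\sf a}+i{\sf b}\in\g^{\C}\ :\
\hat{\sf a}(x)+L\hat{\sf b}(x)=0\}.
\end{equation}
The $G^{\C}$-orbit of $x$ is open as soon as its $G$-orbit is a
hypersurface.

We call a complex subalgebra $\q$ of $\g^{\C}$ {\it horospherical} if
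\begin{equation}\label{horo}
[\p,\p]\subset\q\subset\p
\end{equation}
for some parabolic subalgebra $\p$. Then $\p$ is the normalizer of $\q$.
Indeed, the normalizer contains $\p$. If it were larger, it would contain
the root space $\g_{-\alpha}$ of a simple root $\alpha$ with
$\g_{-\alpha}\not\subset\p$. Its ideal $\q$ contains $\g_\alpha$, and
would therefore contain $\g_{-\alpha}$, contrary to (\ref{horo}).

\smallskip

\noindent {\bf (A)} Let $X=G^{\C}/Q$ have cohomogeneity one under $G$,
and assume that $\q$ is horospherical. Let $P$ be the parabolic subgroup
with Lie algebra $\p$. Then $[P,P]\subset Q\subset P$, so $Y=P/Q$ is a
connected abelian complex Lie group, acting freely on $X$ from the right.
The group $C=G\cap P$ is connected and of maximal rank, and
$G^{\C}/P=G/C$. Hence
\begin{equation}\label{bundle}
X=G\times_C Y,
\end{equation}
where $C$ acts on $Y$ by translations. All $G$-orbits are thus isomorphic
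to $G/H$, with $H=C\cap Q\supset[C,C]$, and $C/H$ is a torus of real
codimension one in $Y$. In particular
\begin{equation}\label{rank}
\dim_{\R}\p/\q={\sf rk}\,G-{\sf rk}\,H+1 .
\end{equation}
A $G$-invariant holomorphic vector field is $G^{\C}$-invariant, so it is
determined by its value at the base point, which lies in $\p/\q$. The
space of these fields is therefore the Lie algebra $\y$ of $Y$. By
(\ref{bundle}), those in the hyperplane $\y^0=\cc/\h$ are everywhere
tangent to the $G$-orbits, and the others are everywhere transverse.

\smallskip

\noindent {\bf (B)} If $X=G^{\C}/Q$ is {\it compact} and of cohomogeneity
one under $G$, then $\q$ is horospherical. To see this, we use the
normalizer fibration, as is done for homogeneous CR hypersurfaces in
\cite{AHR}. By the theorem of Tits and Borel--Remmert \cite{T},
\cite{BR}, the normalizer $\p$ of the isotropy algebra of a compact
complex homogeneous space is parabolic. Place the base point on a
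principal orbit and put $\cc=\g\cap\p$. As $\g+\p=\g^{\C}$, the image of
$\cc$ in $\p/\q$ is a real hyperplane. So $\p/\q$ is a quotient of the
reductive algebra $\cc^{\C}$. In any simple quotient of $\p/\q$, the
image of $\cc$ would be a compact real form, of codimension at least $3$.
There is thus no such quotient, and $\p/\q$ is abelian.

\smallskip

\noindent {\bf (C)} The {\it twistor space} $\mathcal{Z}=M\times S^2$ is
a complex manifold, see \cite{K}. It fibres holomorphically over
$S^2=\C P^1$, with fibre $(M,L)$ over $L$. Each $\{x\}\times S^2$ is a
holomorphic section, along which the vertical tangent bundle is
$\mathcal{O}(1)^{\oplus 2n}$. The holomorphic sections of this bundle are
exactly the maps
\begin{equation}\label{sections}
L\mapsto a+Lb,\qquad a,b\in T_xM.
\end{equation}
Indeed, the constant maps are holomorphic, being variations of
holomorphic sections, and their complex span has the right dimension
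$4n$. The actions of $G^{\C}$ on the fibres $(M,L)$ are the restrictions
of one holomorphic action on the compact manifold $\mathcal{Z}$.

\smallskip

\noindent {\bf (D)} Let $B$ be a hypercomplex $G$-orbit in $M$. The
exponential map of an invariant metric identifies a neighbourhood of $B$
with a neighbourhood of the zero section in its normal bundle $\nu$. Let
$\delta_\varepsilon$ be multiplication by $\varepsilon>0$ in $\nu$. In a
local trivialization $(z,v)$ of $\nu$, we have
\[
\delta_\varepsilon^*L=
\begin{pmatrix}
L_{11}(z,\varepsilon v)&\varepsilon\,L_{12}(z,\varepsilon v)\\
\varepsilon^{-1}L_{21}(z,\varepsilon v)&L_{22}(z,\varepsilon v)
\end{pmatrix},
\]
and $L_{21}(z,0)=0$ because $TB$ is $L$-stable. As $\varepsilon\to0$,
these tensors converge smoothly on compact sets. The limits of $I,J,K$
form a hypercomplex structure on $\nu$, invariant under $G$ and under all
dilations. The unit sphere bundle of $\nu$ is a principal orbit, so we
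get a $(G\times S^1)$-invariant hypercomplex structure on
\begin{equation}\label{model}
(\nu\setminus B)/\langle\delta_2\rangle=G/H\times S^1 .
\end{equation}
By (B), the isotropy algebras of this compact manifold are horospherical
for every $L$.

The dilations preserve the fields $\hat{\sf a}$, and at a principal point
(\ref{q}) is the kernel of a surjective linear map. So if unit vectors
$v_j\in\nu$ tend to $v$ and $\varepsilon_j\to0$, then
$\q_{\varepsilon_jv_j,L}$ tends to the isotropy algebra of (\ref{model})
at $v$. We conclude: {\it if principal points $x_j$ converge to a point
of $B$, then a subsequence of $\q_{x_j,L}$ converges to a horospherical
subalgebra.}

\smallskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $M_0$ be the union of the principal orbits, which is open, dense and
connected. We first work under the following hypothesis, to be verified
in Cases 1 and 2 below.
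\begin{enumerate}
\item[$(*)$] {\it For every $L$, the set $M_0$ is a single
$G^{\C}$-orbit of $(M,L)$, with horospherical isotropy algebras.}
\end{enumerate}
Denote by $\mathcal{A}$ the space of $G$-invariant triholomorphic vector
fields on $M_0$. We claim that, {\it under $(*)$, some element of
$\mathcal{A}$ is everywhere transverse to the orbits.}

\smallskip

Fix $x\in M_0$ with stabilizer $H$. We apply (A) to each $(M_0,L)$, with
base point $x$, and write $\q_L$, $\p_L$, $C_L$, $Y_L$, $\y_L$, $\y_L^0$
for the resulting objects. The spaces $\q_L$ are the kernels of a
surjective holomorphic map from the trivial bundle $\g^{\C}\times S^2$ to
the vertical bundle along $\{x\}\times S^2$. They therefore form a
holomorphic subbundle. The space $\p_L$ is the kernel of the map
$\g^{\C}\to{\rm Hom}(\q_L,\g^{\C}/\q_L)$ induced by the bracket. By
(\ref{rank}), its dimension does not depend on $L$. Hence
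$\mathcal{N}_L=\p_L/\q_L$ defines a holomorphic subbundle $\mathcal{N}$
of the vertical bundle along $\{x\}\times S^2$.

Let $\Gamma_L\subset\cc_L/\h\subset\mathcal{N}_L$ be the integer lattice
of the torus $C_L/H$. We check that these lattices form a local system on
$S^2$. Parabolic subalgebras fall into finitely many compact $G$-orbits.
Near a given $L_0$ we can thus write $C_L=g_LC_{L_0}g_L^{-1}$, with
$g_L\in G$ smooth in $L$ and $g_{L_0}=1$. The maps
$h\mapsto g_L^{-1}hg_L$ induce a continuous family of homomorphisms from
the compact group $H$ to the torus $C_{L_0}/[C_{L_0},C_{L_0}]$. Such a
family is locally constant. Since $g_L^{-1}Hg_L$ contains
$[C_{L_0},C_{L_0}]$, it equals $H$. Conjugation by $g_L$ therefore
identifies $C_{L_0}/H$ with $C_L/H$, and $\Gamma_{L_0}$ with $\Gamma_L$.

As $S^2$ is simply connected, there are smooth sections
$\gamma_1,\dots,\gamma_k$ of $\mathcal{N}$ whose values form a basis of
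$\Gamma_L$ for every $L$. These sections are holomorphic. Indeed, the map
\[
E:\mathcal{N}\to\mathcal{Z},\qquad
E({\sf v}+\q_L)=\exp({\sf v})\cdot(x,L),
\]
is well defined and holomorphic. It covers the identity of $S^2$, and on
$\mathcal{N}_L$ it is the exponential map of the abelian group $Y_L$
followed by the orbit map of $x$. So $E$ is an immersion. Now
$E\circ\gamma_j$ is the holomorphic section $L\mapsto(x,L)$, and this
forces $\bar\partial\gamma_j=0$.

Let $V_{j,L}\in\y_L^0$ be the vector field on $M_0$ whose value at $x$ is
$\gamma_j(L)$. As $L$ varies, we obtain a $G^{\C}$-invariant vertical
field on $M_0\times S^2$. It is holomorphic, because $\gamma_j$ is
holomorphic and $(g,L)\mapsto g\cdot(x,L)$ is a holomorphic submersion of
$G^{\C}\times S^2$ onto $M_0\times S^2$. Applying (\ref{sections}) at
every point of $M_0$, we find vector fields $a_j,b_j$, {\it independent
of $L$}, such that
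\begin{equation}\label{ab}
V_{j,L}=a_j+Lb_j .
\end{equation}
Both $V_{j,L}$ and $V_{j,-L}$ are $G$-invariant, $L$-holomorphic and
tangent to the orbits. The same then holds for their half-sum $a_j$ and
their half-difference $Lb_j$. Since $L$ is arbitrary, $a_j$ and $b_j$
belong to $\mathcal{A}$.

Choose a non-zero covector $\theta$ at $x$ which annihilates
$T_x(G\cdot x)$, and write $\theta(\xi)$ for $\theta(\xi(x))$. Then
$\y_L^0=\y_L\cap\ker\theta$. Set
\[
\mathcal{A}_0=\{b\in\mathcal{A}\ :\ \theta(Lb)=0\text{ for all }L\}.
\]
The $V_{j,L}$ span $\y_L^0$, which is a real hyperplane of the complex
space $\y_L$. So (\ref{ab}) gives
\begin{equation}\label{span}
\y_L^0\subset\mathcal{A}+L\mathcal{A}_0,\qquad
\y_L=\mathcal{A}+L\mathcal{A}.
\end{equation}

Suppose that $\theta$ vanishes on $\mathcal{A}$. By (\ref{span}), it then
vanishes on no space $L\mathcal{A}$. This means that
\[
\mathcal{A}\to\R^3,\qquad
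a\mapsto\big(\theta(Ia),\theta(Ja),\theta(Ka)\big),
\]
is surjective. Pick $a$ with image $(0,1,0)$. Then $Ia\in\y_I^0$, so
$Ia=a'+Ib$ with $a'\in\mathcal{A}$ and $b\in\mathcal{A}_0$. Put $u=a-b$.
The fields $u$ and $Iu=a'$ are both triholomorphic, so $\nabla u$ and
$I\nabla u$ both commute with $J$. As $IJ=-JI$, this implies
$\nabla u=0$. Hence $Ju$ is parallel and belongs to $\mathcal{A}$,
whereas $\theta(Ju)=1$: a contradiction.

There is thus $\xi\in\mathcal{A}$ with $\theta(\xi)\neq0$. It lies in
$\y_I\setminus\y_I^0$, so it is everywhere transverse by (A). The claim
is proved.

\smallskip

\noindent {\bf Case 1}. No orbit is hypercomplex. Suppose that $B$ is a
non-principal orbit, and let $y\in B$. The stabilizer $G_y$ is transitive
on the unit sphere of $T_yM/T_yB$, so it acts irreducibly on this space.
For each $L$, the $G_y$-stable space $T_yB+L\,T_yB$ is therefore either
$T_yB$ or $T_yM$. If two linearly independent elements of $S^2$ preserved
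$T_yB$, then $B$ would be hypercomplex. Hence
\begin{equation}\label{generic}
T_yB+L\,T_yB=T_yM\qquad\text{for all but at most two }L\in S^2 .
\end{equation}

There are at most two non-principal orbits. So for some $L$ all the
$G^{\C}$-orbits of $(M,L)$ are open, and $G^{\C}$ is transitive. By (B)
and (A), all $G$-orbits are then principal. Thus $M_0=M$ and $G^{\C}$ is
transitive for {\it every} $L$, and (B) shows that $(*)$ holds.

The transverse field $\xi$ given by the claim lies in the Lie algebra of
$Y_I$. This group is compact, being a fibre of (\ref{bundle}). The
closure $T$ of the flow of $\xi$ in $Y_I$ is a torus which preserves
$I,J,K$ and commutes with $G$. The orbits of $G\times T$ are open, so we
obtain (1).

Moreover, if $\varphi_t$ is the flow of $\xi$, the map
$(gH,t)\mapsto\varphi_t(g\cdot x)$ is a $(G\times\R)$-equivariant local
diffeomorphism from $G/H\times\R$ to $M$. We pull back $I,J,K$ and divide
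by $\mathbb{Z}\subset\R$. This proves the last assertion of the theorem
in the present case. In the two remaining cases, it is given by
(\ref{model}).

\smallskip

\noindent {\bf Case 2}. Two orbits are hypercomplex. Their codimensions
are multiples of $4$, so they are the two non-principal orbits. Fix $L$.
Both orbits are complex submanifolds, hence $G^{\C}$-stable, and $M_0$ is
therefore a single $G^{\C}$-orbit. Let $\q$ be one of its isotropy
algebras, of dimension $d$. Let $N$ be the normalizer of $\q$ in
$G^{\C}$, which is an algebraic subgroup, and set
\[
\Omega=\{\q_{x,L}\ :\ x\in M_0\}=G^{\C}/N\subset{\rm Gr}_d(\g^{\C}).
\]
By (D), the closure $\overline\Omega$ contains a horospherical
subalgebra, and every point of $\overline\Omega\setminus\Omega$ is
horospherical. To establish $(*)$, it thus suffices to show that $\Omega$
is compact. Assume that it is not.

Let $N^0$ be the identity component of $N$. The finite cover $G^{\C}/N^0$
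of $\Omega$ is connected and non-compact. Its $G$-orbits have codimension
at most one, because $M_0\to\Omega$ is an equivariant submersion. None of
them is open, so all are hypersurfaces, and the orbit space is a line or
a half-line \cite{M}.

In the second case, $G^{\C}/N^0$ is a real line bundle over an orbit
$G/S$, with $S$ acting non-trivially on the fibre. We may assume, after
conjugating $N^0$, that $S=G\cap N^0$. The inclusions $G\to G^{\C}$ and
$G/S\to G^{\C}/N^0$ are homotopy equivalences, so $\pi_0(S)=\pi_0(N^0)$
is trivial. But a compact connected group acts trivially on a real line.
The orbit space is therefore a line, and $G^{\C}/N^0$ has two ends.

We now use a theorem of Akhiezer \cite{A}: if the quotient of a connected
complex linear algebraic group by an algebraic subgroup has two ends,
then the subgroup is the kernel of a non-trivial character of a parabolic
subgroup. It provides a parabolic subalgebra $\p$ with
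\[
[\p,\p]\subset\n\subset\p,\qquad\dim_{\C}\p/\n=1 .
\]
Choose ${\sf w}\in\p\setminus\n$, in a Cartan subalgebra, such that
${\rm ad}\,{\sf w}$ has real eigenvalues. Decompose a generator of
$\Lambda^d\q\subset\Lambda^d\p$ into eigenvectors of ${\sf w}$, and let
$m_+\geq m_-$ be the extreme eigenvalues which occur. The corresponding
components generate $\Lambda^d\q_\pm$, where
\[
\q_\pm=\lim_{t\to\pm\infty}{\rm Ad}(\exp t{\sf w})\,\q\ \subset\p .
\]

The algebras $\q_\pm$ are normalized by ${\sf w}$ and by the ideal $\n$
of $\p$, hence by all of $\p$. Since $\dim\p>\dim\n$, they do not belong
to $\Omega$. They are thus horospherical, with parabolic normalizers
$\p_\pm\supset\p$. From $[\p_\pm,\p_\pm]\subset\q_\pm\subset\p$ we get
$\p_\pm=\p$. As ${\sf w}$ acts trivially on $\p/[\p,\p]$, we obtain
\[
m_\pm={\rm tr}\,\big({\rm ad}\,{\sf w}|_{\q_\pm}\big)
={\rm tr}\,\big({\rm ad}\,{\sf w}|_{[\p,\p]}\big).
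\]
Hence $m_+=m_-$, so that $\q_+=\q\in\Omega$, a contradiction. This proves
$(*)$.

The claim now gives a transverse field $\xi\in\mathcal{A}$. The
complement of $M_0$ has complex codimension at least $2$ in $(M,I)$. By
Hartogs' theorem, $\xi$ extends to an $I$-holomorphic field on $M$, which
is $G$-invariant and triholomorphic by continuity. Its flow commutes with
$G$, so it preserves $M_0$. The orbits of $G\times\R$ in $M_0$ are open,
and we obtain (2).

\smallskip

\noindent {\bf Case 3}. Exactly one orbit is hypercomplex. It is
non-principal, so $M/G$ is a segment, and the other non-principal orbit
$B$ is not hypercomplex. Let $y\in B$. By (\ref{generic}), we can choose
$L$ such that $G^{\C}\cdot y$ is open in $(M,L)$. This orbit then
contains a principal point $z=g\cdot y$, with $g\in G^{\C}$.

Let $\xi$ be any $G$-invariant triholomorphic field on $M$. Its flow
$\varphi_t$ commutes with $G^{\C}$. It preserves $B$, on which it acts
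through the compact group $N_G(G_y)/G_y$. There is thus a sequence
$t_j\to+\infty$ with $\varphi_{t_j}(y)\to y$, and hence
\[
\varphi_{t_j}(z)=g\cdot\varphi_{t_j}(y)\longrightarrow z .
\]
If $\xi$ were transverse to the principal orbits, the image of
$\varphi_t(z)$ in the segment $M/G$ would be strictly monotone in $t$,
which is incompatible with this limit. We obtain (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} D. N. Akhiezer, {\it Dense orbits with two ends},
Math. USSR Izv. {\bf 11} (1977), 293--307.

\bibitem{AHR} H. Azad, A. Huckleberry and W. Richthofer,
{\it Homogeneous CR-manifolds},
J. Reine Angew. Math. {\bf 358} (1985), 125--154.

\bibitem{BGP} L. Bedulli, A. Gori and F. Podest\`a, {\it Homogeneous
hyper-complex structures and the Joyce's construction},
Differential Geom. Appl. {\bf 29} (2011), 547--554.

\bibitem{BR} A. Borel and R. Remmert, {\it \"Uber kompakte homogene
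K\"ahlersche Mannigfaltigkeiten}, Math. Ann. {\bf 145} (1962), 429--439.

\bibitem{B} C. P. Boyer, {\it A note on hyperhermitian four-manifolds},
Proc. Amer. Math. Soc. {\bf 102} (1988), 157--164.

\bibitem{DS1} A. Dancer and A. Swann, {\it Hyperk\"ahler metrics of
cohomogeneity one}, J. Geom. Phys. {\bf 21} (1997), 218--230.

\bibitem{DS2} A. Dancer and A. Swann, {\it Quaternionic K\"ahler
manifolds of cohomogeneity one},
Internat. J. Math. {\bf 10} (1999), 541--570.

\bibitem{DT} G. Dimitrov and V. Tsanov, {\it Homogeneous hypercomplex
structures I --- the compact Lie groups},
Transform. Groups {\bf 21} (2016), 725--762.

\bibitem{HS} A. Huckleberry and D. Snow, {\it Almost-homogeneous K\"ahler
manifolds with hypersurface orbits},
Osaka J. Math. {\bf 19} (1982), 763--786.

\bibitem{J} D. Joyce, {\it Compact hypercomplex and quaternionic
manifolds}, J. Differential Geom. {\bf 35} (1992), 743--761.

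\bibitem{K} D. Kaledin, {\it Integrability of the twistor space for a
hypercomplex manifold}, Selecta Math. (N.S.) {\bf 4} (1998), 271--278.

\bibitem{M} P. S. Mostert, {\it On a compact Lie group acting on a
manifold}, Ann. of Math. {\bf 65} (1957), 447--455.

\bibitem{O} M. Obata, {\it Affine connections on manifolds with almost
complex, quaternion or Hermitian structure},
Japan. J. Math. {\bf 26} (1956), 43--77.

\bibitem{SSTV} Ph. Spindel, A. Sevrin, W. Troost and A. Van Proeyen,
{\it Extended supersymmetric $\sigma$-models on group manifolds I},
Nuclear Phys. B {\bf 308} (1988), 662--698.

\bibitem{T} J. Tits, {\it Espaces homog\`enes complexes compacts},
Comment. Math. Helv. {\bf 37} (1962), 111--120.

\end{thebibliography}
\end{document}
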